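\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{crl}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{Every Jordan curve has an inscribed rectangle with aspect ratio at most $d^2/\pi r^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We use a twisted symplectic capacity to prove that every Jordan curve has an inscribed rectangle of aspect ratio at most $d^2/\pi r^2$. Here $r$ is the inradius, and $d$ is the distance that an area-preserving flow needs to move the enclosed region off itself. No regularity is assumed, and the bound does not involve the diameter. For each prescribed aspect ratio, the same capacity gives an inscribed rectangle on a class of curves strictly larger than the Liouville regular ones.
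\end{abstract}

\section{Introduction}

Vaughan found a rectangle on every Jordan curve, with no control on its shape \cite{survey}. For smooth curves, Hugelmeyer obtained the aspect ratio $\sqrt3$ \cite{Hug}, and Greene and Lobb then obtained every aspect ratio \cite{GL1}. Two results go beyond the smooth case. Asano and Ike obtained every aspect ratio for \emph{Liouville regular} curves \cite{AI1}. These are the uniform limits of smooth Jordan curves along which the primitives of $y\,dx$ also converge uniformly. They include curves of finite $p$-variation for $p<2$ and boundaries of H\"older domains \cite{LP,AI2}. For an arbitrary Jordan curve of diameter $2R$ enclosing area $A$, Greene and Lobb showed that the angles between the diagonals of inscribed rectangles form a set of measure at least $A/R^2$ \cite{GL3}. This yields a rectangle of aspect ratio $O(R^2/A)$, a bound that degenerates for long, thin curves.

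We go beyond both results. Theorem 1 applies to all Jordan curves and locates their rectangles independently of the diameter. For instance, a curve that surrounds a unit disc and lies in a strip of width $3$ has an inscribed rectangle of aspect ratio less than $3$, however long and wild it is. Theorem 2 produces a prescribed aspect ratio even when the primitives fail to converge, provided that the failure is below a threshold.

We do not prove that every Jordan curve inscribes every rectangle, or even a rectangle of universally bounded aspect ratio. The quotient $d/r$ can be large, as for a thin tripod, and the threshold in Theorem 2 depends on the aspect ratio.

Our tool is a capacity that is monotone under inclusion of domains, so it can be estimated by comparison with simpler ones. Capacities twisted by a linear symplectic map were introduced by Jin and Lu \cite{JL}, following Hofer and Zehnder \cite{HZ}. The use of area to stop rectangles from shrinking comes from \cite{Tao,GL2}. The relation between the size of a rectangle and the slope of a spectral invariant is due to Greene and Lobb \cite{GL3}, and straightening the curve by an area-preserving homeomorphism is taken from \cite{AI1}.

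We now fix notation. A \emph{$\theta$-rectangle} is one whose diagonals meet at angle $\theta\in(0,\pi)$. For $\theta\le\pi/2$, its aspect ratio is $\cot(\theta/2)$. A Jordan curve $\gamma:S^1\to\C$ has interior $U$, enclosed area $A$, diameter $2R$ and inradius $r$. On $\C^n$ we put $\lambda=\frac12\sum(x_j\,dy_j-y_j\,dx_j)$. A Hamiltonian $H$ generates the flow of $i\nabla H$, with time-one map $\phi_H$.

The \emph{displacement distance} $d$ is the infimum of $\max|\nabla f|$ over compactly supported Hamiltonians $f:[0,1]\times\C\to\mathbb R$ with $\phi_f(\overline U)\cap\overline U=\emptyset$. By slowly cutting off a linear Hamiltonian, we see that $d\le|v|$ whenever translation by $v$ moves $\overline U$ off itself. In particular, $d$ is at most the width of $\gamma$.

For a smooth arc $\alpha$, let $[\alpha]$ be the signed area enclosed by $\alpha$ and its chord. The \emph{area defect} of $\gamma$ is
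$$\Omega(\gamma)=\inf_{(\gamma_n)}\ \lim_{\eta\to0}\ \limsup_{n\to\infty}\ \sup_{|J|\le\eta}\big|[\gamma_n|_J]\big|,$$
where $J$ runs over arcs of $S^1$, and the infimum is over sequences of smooth Jordan curves converging uniformly to $\gamma$. Liouville regular curves have $\Omega=0$.

\section{The Proofs}

\begin{thm}
Let $\gamma$ be any Jordan curve, and let $0<\theta<\theta'<\pi$. The set of $t\in[\theta,\theta']$ for which $\gamma$ has an inscribed $t$-rectangle has measure at least
$$\frac{\theta' r^2-\frac12d^2\tan(\theta/2)}{R^2}.$$
In particular, it is nonempty whenever $\frac12d^2\tan(\theta/2)<\theta'r^2$.
\end{thm}

\begin{thm}
Let $0<\theta<\pi$.
\begin{enumerate}
\item[(a)] A Jordan curve with $2\Omega(\gamma)<\min\{\theta r^2,\ A-\frac12d^2\tan(\theta/2)\}$ has an inscribed $\theta$-rectangle.
\item[(b)] For every Jordan curve $\gamma_0$ of measure zero, there is $\delta>0$ such that every Jordan curve $\gamma$ with $\|\gamma-\gamma_0\|_\infty<\delta$ and $\Omega(\gamma)<\delta$ has an inscribed $\theta$-rectangle.
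\end{enumerate}
\end{thm}

A curve of positive measure inscribes every rectangle, by the Lebesgue density theorem. Thus the case $\gamma=\gamma_0$ of (b) recovers the theorems of \cite{Hug,GL1,AI1} quoted above.

We use Viterbo's action selector $\sigma=c_+$ on compactly supported Hamiltonian diffeomorphisms of $\C^2$. It has the following standard properties \cite{Vit,FGS,FS}.
\begin{enumerate}
\item[(S1)] $\sigma(\phi_H)$ is the action $\int_0^1H\,dt-\int\lambda$ of a $1$-periodic orbit. These actions form a nowhere dense set.
\item[(S2)] $\sigma(\phi_H)-\sigma(\phi_{H'})\le\int_0^1\max(H_t-H'_t)\,dt$. By concatenation, this remains true after composing both maps with a third.
\item[(S3)] $\sigma$ is invariant under conjugation, and $\sigma(\phi\psi)\le\sigma(\phi)+\sigma(\psi)$.
\item[(S4)] If $K$ is supported in $X$, then $\sigma(\phi_K)$ is at most the displacement energy of $X$. If $\psi(X)\cap X=\emptyset$, then $\sigma(\psi\phi_K)=\sigma(\psi)$.
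\item[(S5)] If $H\ge0$ is autonomous and has no nonconstant orbit of period at most $1$, then $\sigma(\phi_H)=\max H$.
\end{enumerate}

For $(z,w)\in\C^2$, put
$$m=\frac{z+w}{\sqrt2},\qquad u=\frac{z-w}{\sqrt2},\qquad h=\frac{|u|^2}{2}=\frac{|z-w|^2}{4}.$$
Multiplying $u$ by $e^{i\theta}$ rotates the segment $zw$ about its midpoint. If $z\ne w$, the two segments are the diagonals of a $\theta$-rectangle. We call $h$ the \emph{size} of this rectangle.

We need a compactly supported version of this rotation. Fix a large $T$ and put $C=2T$. Choose a smooth function $k$ with $k=0$ on $[0,T]$, $0<k'\le1$ on $(T,\infty)$, and $k\to\infty$. Choose a smooth function $\chi$ with $\chi(t)=C-t$ on $[0,T]$, $-1\le\chi'<0$ on $[T,3T)$, and $\chi=0$ on $[3T,\infty)$. Set
$$g=\chi\big(h+k(|m|^2/2)\big),\qquad G_\theta=\phi_{(2\pi-\theta)g}.$$
On the invariant set $B=\{|m|^2,|u|^2\le2T\}$ we have $g=C-h$, so $G_\theta$ multiplies $u$ by $e^{i\theta}$ there. Everywhere, the flow of $g$ rotates $m$ and $u$ with angular speed at most $1$. Hence the fixed points of $G_\theta$ are the critical points of $g$, at which $g\in\{0,C\}$. By (S5), $\sigma(G_\theta)=(2\pi-\theta)C$.

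For a bounded open set $X$ with $\overline X\subset B$, define
$$e_\theta(X)=\sup_K\sigma(G_\theta\phi_K)-(2\pi-\theta)C,$$
where $K$ runs over smooth functions compactly supported in $X$. This is monotone in $X$. By (S3) and (S4), it is at most the displacement energy of $X$. In each argument below, $T$ is fixed and large enough for all the sets involved.

We begin with four lemmas on this capacity.

\begin{lem}
Suppose that $X=U_1\times U_2$ in some unitary coordinates, where each $U_j$ is bounded by a smooth Jordan curve, and that $e_\theta(X)>0$. Then there is a path $x=(x_1,x_2):[0,1]\to\overline X$ such that each $x_j$ is constant or runs along $\partial U_j$, and
$$G_\theta x(1)=x(0),\qquad e_\theta(X)=-\int_x\lambda.$$
If $X=U\times U$ in the coordinates $(z,w)$, then either $e_\theta(X)$ is an integer multiple of the area of $U$, or the endpoints of $x_1$ and $x_2$ form a $\theta$-rectangle inscribed in $\partial U$.
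\end{lem}

\begin{proof}
Let $s_j$ be a smooth function on $\C$ that is positive exactly on $U_j$ and has $0$ as a regular value. Let $b$ be smooth and nondecreasing, with $b=0$ on $(-\infty,0]$, $b=1$ on $[1,\infty)$, and $b'\ge b$ wherever $b\le\frac12$. Put
$$K_L=L\,b(Ls_1)\,b(Ls_2).$$
Each $K_L$ is a uniform limit of functions compactly supported in $X$, and any such function is at most $K_L$ for large $L$. By (S2),
\begin{equation}\label{lim}
\sigma(G_\theta\phi_{K_L})-(2\pi-\theta)C\longrightarrow e_\theta(X)\qquad\text{as }L\to\infty.
\end{equation}

A fixed point of $G_\theta\phi_{K_L}$ outside $\overline X$ is a critical point of $g$, so its action is at most $(2\pi-\theta)C$. For large $L$, the orbit given by (S1) therefore consists of a trajectory $x$ of $K_L$ in $\overline X$, followed by a trajectory of $(2\pi-\theta)g$ in $B$. Since $h$ is quadratic, the second part contributes exactly $(2\pi-\theta)C$ to the action. So the left side of \eqref{lim} equals $K_L(x)-\int_x\lambda$.

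The coordinate $x_j$ follows the flow of $s_j$ for the time $\tau_j=\partial K_L/\partial s_j\ge0$, and $\tau_j=0$ unless $0<s_j<1/L$. These level curves are close to $\partial U_j$ and are traversed clockwise. Thus $-\int_{x_j}\lambda\ge c\tau_j-c'$, with $c,c'>0$ independent of $L$. It follows that $K_L(x)$, $\tau_1$ and $\tau_2$ stay bounded. In particular, for large $L$ we have $b(Ls_j)\le\frac12$ for some $j$, and then $\tau_j\ge LK_L(x)$. Hence $K_L(x)\to0$, and a subsequence of the paths converges in $C^1$ to the required one.

Now let $X=U\times U$. If $u=0$ at $x(0)$, both coordinates are closed paths. Otherwise $G_\theta$ moves both coordinates, so neither $x_j$ is constant and all four endpoints lie on $\partial U$.
\end{proof}

\begin{lem}
If $D$ is an open disc of radius $a$ and $0<\theta<\pi$, then $e_\theta(D\times D)=\theta a^2$.
\end{lem}

\begin{proof}
Let $m_0$ be the $m$-coordinate of the center of $D\times D$. Take a $C^2$-small bump function $K\geq 0$ that is supported in $D\times D$ and is a nonincreasing function of $|m-m_0|^2+|u|^2$. It commutes with $g$, and $K+(2\pi-\theta)g$ satisfies the hypothesis of (S5). Hence $e_\theta(D\times D)\ge\max K>0$.

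Next, $D\times D$ lies in the polydisc $P=\{|m-m_0|<2a,\ |u|<\sqrt2a\}$, whose displacement energy is $2\pi a^2$. So $0<e_\theta(P)\le2\pi a^2$. Apply Lemma 1 to $P$. The path $m$ is closed. The path $u$ either vanishes or turns clockwise through an angle congruent to $\theta$ modulo $2\pi$. Therefore
$$e_\theta(P)\in4\pi a^2\Z\ \cup\ (\theta a^2+2\pi a^2\Z),$$
which forces $e_\theta(P)=\theta a^2$.

Finally, apply Lemma 1 to $D\times D$. The diagonals of a rectangle inscribed in a circle are diameters, so $e_\theta(D\times D)$ lies in $\pi a^2\Z\cup(\theta a^2+\pi a^2\Z)$. It also lies in $(0,\theta a^2]$, so it equals $\theta a^2$.
\end{proof}

\begin{lem}
Let $W\subset\C$ be bounded and open. Let $f$ be a compactly supported Hamiltonian with $|\nabla f|\le\ell$ and $\phi_f(W)\cap W=\emptyset$. Then, for all sufficiently large $T$,
$$e_\theta(W\times W)\le\tfrac12\ell^2\tan(\theta/2).$$
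\end{lem}

\begin{proof}
We increase the angle from $\theta$ to $\pi$ while conjugating by the flow $\psi_s$ of $f$ in the first factor. Define $\tau:[\theta,\pi]\to[0,1]$ by
$$\tau(\theta)=0,\qquad \tau'(t)=\frac{\tan(\theta/2)}{2\sin^2(t/2)},$$
so that $\tau(\pi)=1$. The path $\Psi_t=\psi_{\tau(t)}\times\mathrm{id}$ is generated by $F_t(z,w)=\tau'(t)f_{\tau(t)}(z)$. The path $\Theta_t=\Psi_t^{-1}G_t\Psi_t$ starts at $G_\theta$ and is generated by the compactly supported Hamiltonian
$$-\big(g+F_t-F_t\circ G_t^{-1}\big)\circ\Psi_t.$$

On $B$, the map $G_t^{-1}$ moves $z$ by $2\sqrt h\,\sin(t/2)$. So on $B$ we have
$$g+F_t-F_t\circ G_t^{-1}\le C-h+2\ell\tau'(t)\sin(t/2)\sqrt h\le C+\ell^2\tau'(t)^2\sin^2(t/2).$$
The same bound holds outside $B$. Indeed, for large $T$, a point outside $B$ at which $F_t$ or $F_t\circ G_t^{-1}$ is nonzero has $h\ge T/2$. There $g\le C-T/2$, while $F_t$ is bounded independently of $T$. Integrating and using (S2), we get
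$$\sigma(G_\theta\phi_K)\le\sigma(\Theta_\pi\phi_K)+(\pi-\theta)C+\tfrac12\ell^2\tan(\theta/2)$$
for every $K$ supported in $W\times W$.

On $B$, the map $G_\pi$ swaps $z$ and $w$. Thus $\Theta_\pi(z,w)=(\psi_1^{-1}w,\psi_1z)$ on $W\times W$, and $\Theta_\pi$ displaces this set. Since $\Theta_\pi$ is generated by $\pi g\circ\Psi_\pi$, (S4) and (S5) give $\sigma(\Theta_\pi\phi_K)=\pi C$.
\end{proof}

\begin{lem}
Let $U$ be bounded by a smooth Jordan curve, and let $0<\theta<\theta'<\pi$ and $0<\epsilon<T$. Suppose that $\partial U$ has no inscribed $t$-rectangle with $t\in[\theta,\theta']$ and size at least $\epsilon$. Then
$$e_{\theta'}(U\times U)-e_\theta(U\times U)\le\epsilon(\theta'-\theta).$$
\end{lem}

\begin{proof}
Fix $\epsilon'\in(\epsilon,T)$. Let $q(y)$ be a concave smoothing of $\min\{C-\epsilon',C-y\}$ from below that changes this function only in a small neighborhood of $y=\epsilon'$. For $0\le s\le\theta'-\theta$, put
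$$H_s=(2\pi-\theta')g+s\,q(C-g).$$
This is a function of $g$ with slope between $2\pi-\theta'$ and $2\pi-\theta$. On $B$, its time-one map rotates $u$ through an angle in $[\theta,\theta']$.

Take $K_L$ as in Lemma 1, and consider the fixed points of $\phi_{H_s}\phi_{K_L}$. Those outside $\overline U\times\overline U$ are critical points of $g$. Those inside with $u\ne0$ give rectangles whose four vertices lie in $\{0<s_1<1/L\}$ or $\{0<s_2<1/L\}$, hence within $O(1/L)$ of $\partial U$. By compactness, these have $h<\epsilon$ for all $s$ once $L$ is large.

So every fixed point either has $g=0$ and action $0$, or lies in the region $C-g<\epsilon$, where $H_s=H_0+s(C-\epsilon')$. The first kind is not selected, since $\sigma(\phi_{H_s}\phi_{K_L})\ge\max H_s>0$. Therefore $\sigma(\phi_{H_s}\phi_{K_L})-s(C-\epsilon')$ is a continuous function of $s$ with values in the action spectrum for $s=0$. By (S1), it is constant. Since $H_{\theta'-\theta}\le(2\pi-\theta)g$, we conclude that
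$$\sigma(G_{\theta'}\phi_{K_L})+(\theta'-\theta)(C-\epsilon')\le\sigma(G_\theta\phi_{K_L}).$$
Let $L\to\infty$ using \eqref{lim}, and then let $\epsilon'\to\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Fix $a<r$, $\ell>d$ and a small $\epsilon>0$. Let $\gamma_n$ be level curves of a Riemann map of $U$ that approach $\gamma$, and let $U_n\subset U$ be their interiors. For large $n$, the set $U_n$ contains a disc of radius $a$. By monotonicity and Lemmas 2 and 3,
$$e_{\theta'}(U_n\times U_n)-e_\theta(U_n\times U_n)\ge\theta'a^2-\tfrac12\ell^2\tan(\theta/2).$$

Let $S$ be the set in the theorem, and let $Z\subset S$ be the compact set of angles realized by rectangles of size at least $\epsilon$. Cover $Z$ by a finite union $O$ of open intervals with $|O|\le|S|+\epsilon$. For large $n$, the curve $\gamma_n$ has no rectangle of size at least $\epsilon$ with angle in $[\theta,\theta']\setminus O$. It has no rectangle at all of size at least $R^2+\epsilon$. Applying Lemma 4 to the intervals into which $O$ cuts $[\theta,\theta']$, we find
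$$\theta'a^2-\tfrac12\ell^2\tan(\theta/2)\le\pi\epsilon+(R^2+\epsilon)(|S|+\epsilon).$$
Now let $\epsilon\to0$, $a\to r$ and $\ell\to d$.
\end{proof}

Part (b) of Theorem 2 requires one more upper bound.

\begin{lem}
Let $\gamma_0$ be a Jordan curve of measure zero, with interior $U_0$ of area $A_0$, and let $0<\theta<\pi$. There are an open topological disc $W\supset\overline{U_0}$ and a choice of $T$ for which $e_\theta(W\times W)<A_0$.
\end{lem}

\begin{proof}
By the Schoenflies theorem and the Oxtoby--Ulam theorem \cite{OU}, a compactly supported area-preserving homeomorphism takes $U_0$ to the disc $\{|z|<a\}$, where $\pi a^2=A_0$. This homeomorphism is a uniform limit of area-preserving diffeomorphisms $\varphi_j$ supported in a fixed disc $\{|z|<T_0\}$ \cite{Sik}. We take $T_0>2a$. Each $\varphi_j$ is generated by a Hamiltonian $f^j$ supported in that disc.

Let $\kappa$ be a compactly supported function equal to $1$ on $[0,3T_0]$, and let $\Phi_j$ be the time-one map of
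$$f^j_t(z)\kappa(|w|)+f^j_t(w)\kappa(|z|).$$
Then $\Phi_j$ is compactly supported and commutes with swapping $z$ and $w$. It equals $\varphi_j\times\varphi_j$ on $\{|z|,|w|\le3T_0\}$, and elsewhere it changes $|z-w|$ by a factor of at most $2$. The $\varphi_j$ are equicontinuous and move points by at most $2T_0$. Hence there is $\Lambda\ge4$, independent of $j$, with
$$h\circ\Phi_j\le\Lambda h+a^2/2.$$

Put $\eta=(\pi-\theta)/\Lambda$, and choose $a'\in(a,2a)$ so that
\begin{equation}\label{gain}
(\pi-\eta)a'^2+\eta a^2/2<\pi a^2.
\end{equation}
Let $D'=\{|z|<a'\}$. Fix $j$ with $\varphi_j(\overline{U_0})\subset D'$, and put $W=\varphi_j^{-1}(D')$ and $\Phi=\Phi_j$. Take $T$ so large that $B$ contains the support of $\Phi$. Then $\Phi$ commutes with $G_\pi$. Checking separately on $B$ and on its complement gives
$$(\pi-\theta)g\le\eta\,g\circ\Phi+(\pi-\theta-\eta)C+\eta a^2/2.$$
Let $K$ be supported in $W\times W$. Since $G_\theta=\phi_{(\pi-\theta)g}G_\pi$, (S2) gives
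$$\sigma(G_\theta\phi_K)\le\sigma(\Phi^{-1}\phi_{\eta g}\Phi\,G_\pi\phi_K)+(\pi-\theta-\eta)C+\eta a^2/2.$$
The map on the right is conjugate to $G_{\pi-\eta}\phi_{K\circ\Phi^{-1}}$, and $K\circ\Phi^{-1}$ is supported in $D'\times D'$. By (S3) and Lemma 2, $e_\theta(W\times W)$ is at most the left side of \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem 2]
We first find $\mu>2\Omega(\gamma)$ and $T$ with the following property. Every smooth Jordan curve sufficiently close to $\gamma$, with interior $U'$ of area $A'$, satisfies
\begin{equation}\label{mid}
\mu\le e_\theta(U'\times U')\le A'-\mu.
\end{equation}
Recall that two uniformly close curves have the same winding numbers outside a small neighborhood of either one.

In case (a), we may assume that $\gamma$ has measure zero, so $A'$ is close to $A$. The region $U'$ contains a disc of radius close to $r$. It also lies in a fixed neighborhood of $\overline U$ that is displaced by a Hamiltonian with gradient at most slightly more than $d$. So \eqref{mid} follows from Lemmas 2 and 3.

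In case (b), take $W$ and $T$ from Lemma 5, and a disc $D$ of radius $a$ with $\overline D\subset U_0$. Put
$$\mu=\min\big\{\theta a^2,\ \tfrac12\big(A_0-e_\theta(W\times W)\big)\big\}.$$
Choose $\delta<\mu/2$ so that every Jordan curve within $\delta$ of $\gamma_0$ has $D\subset U'\subset W$ and $|A'-A_0|<\mu$. Then \eqref{mid} follows from monotonicity and Lemma 2.

Now take smooth curves $\gamma_n\to\gamma$ for which the expression defining $\Omega(\gamma)$ is less than $\mu/2$. Let $U_n$ be their interiors, with areas $A_n$. By \eqref{mid} and Lemma 1, $\gamma_n$ has an inscribed $\theta$-rectangle $Q_n$, and $e_\theta(U_n\times U_n)$ is minus the integral of $\lambda$ along two paths in $\gamma_n$ that join vertices of $Q_n$.

Suppose that the diameters of the $Q_n$ tend to zero. Since $\gamma$ is injective, the two paths have the same endpoints as arcs $\alpha_n,\alpha_n'$ of $\gamma_n$ whose parameter lengths tend to zero. The integrals of $\lambda$ along the chords also tend to zero, so
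$$e_\theta(U_n\times U_n)\equiv-[\alpha_n]-[\alpha_n']+o(1)\pmod{A_n}.$$
For large $n$, the right side has absolute value less than $\mu$, which contradicts \eqref{mid}. Hence a subsequence of the $Q_n$ converges to a nondegenerate $\theta$-rectangle inscribed in $\gamma$.
\end{proof}

The hypothesis of Theorem 2 is strictly weaker than Liouville regularity. To see this, let $\gamma_0$ be a triangle, with $\delta$ as in (b). Along one side, choose tiny disjoint discs converging to a point. In the $j$th disc, attach a thin polygonal finger that winds $N_j$ times closely around a square of area $\delta/10N_j$. A whole finger contributes only its own area to $[\alpha]$, and an arc $\alpha$ has at most two incomplete fingers. Approximating by the rounded curves with finitely many fingers therefore gives $\Omega(\gamma)<\delta$.

On the other hand, any close simple approximation of $\gamma$ crosses a thin box around a given straight segment of $\gamma$ from end to end. By Stokes' theorem, the integral of $y\,dx$ along such a crossing is close to the integral along the segment. So a uniform limit of primitives must be the true primitive on every edge. It would then vary by about $\delta/10$ on every finger, and could not be continuous.

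\begin{crl}
For every $\varrho\ge1$, every Jordan curve has an inscribed rectangle of aspect ratio between $\varrho$ and $\varrho\,d^2/\pi r^2$. If $d\le\frac83r$, it has one of aspect ratio at most $\sqrt3$.
\end{crl}

\begin{proof}
Lemmas 2 and 3 give $\theta r^2\le\frac12d^2\tan(\theta/2)$ for all $\theta$, so $d\ge2r$. Define $\theta<\pi/2$ by $\cot(\theta/2)=\varrho d^2/\pi r^2$. Then $\frac12d^2\tan(\theta/2)=\pi r^2/2\varrho$. Apply Theorem 1 with $\theta'=2\arctan(1/\varrho)>\pi/2\varrho$ if $\varrho>1$, and with $\theta'=\pi-\theta$ if $\varrho=1$. For the last assertion, take $\theta=\pi/3$ and $\theta'=2\pi/3$, and note that $32/(9\sqrt3)<2\pi/3$.
\end{proof}

Finally, the H\"older condition on the Riemann map in \cite{AI2} can be weakened to a logarithmic one.

\begin{crl}
Suppose that a Riemann map $F$ of the interior of a Jordan curve has modulus of continuity $\omega(t)=O(\log^{-\beta}(1/t))$ for some $\beta>1/4$. Then the curve has an inscribed rectangle of every aspect ratio.
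\end{crl}

\begin{proof}
By Theorem 2(b), it suffices to show that $\Omega=0$. We may take $\omega(t)$ to be a constant multiple of $\log^{-\beta}(1/t)$ for small $t$. We approximate the curve by the boundary values of $F_s(\zeta)=F(s\zeta)$ for $s<1$. These maps also have modulus $\omega$, and the estimates below are uniform in $s$.

Let $J\subset S^1$ have small length $\eta$, and consider the box $\{(1-t)\zeta:\zeta\in J,\ 0\le t\le\eta\}$. Its image has diameter $O(\omega(\eta))$. By Cauchy's estimate, the image of its inner side has length $O(\omega(\eta))$. Stokes' theorem then gives
$$\big|[F_s|_J]\big|\le O(\omega(\eta)^2)+\sum_{\zeta\in\partial J}\int_0^\eta\omega(t)\,|F_s'((1-t)\zeta)|\,dt.$$
Apply the mean value inequality to $|F_s'|^2$ on the disc of radius $t/2$ about $(1-t)\zeta$. It bounds $\int_0^a t|F_s'((1-t)\zeta)|^2dt$ by a constant times the area of the image of $\{|\zeta'|<1,\ |\zeta'-\zeta|<2a\}$, which is $O(\omega(a)^2)$. By Cauchy--Schwarz, the interval $[a^2,a]$ contributes
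$$O\big(\omega(a)^2\log^{1/2}(1/a)\big)=O\big(\log^{1/2-2\beta}(1/a)\big)$$
to the integrals above. Summing over $a=\eta^{2^j}$ for $j\ge0$, we obtain $[F_s|_J]=O(\log^{1/2-2\beta}(1/\eta))$, which tends to zero with $\eta$.
\end{proof}

\end{document}
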